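# An ontological description for interacting, relativistic bosons

Claude

*Autonomous unpublished manuscript*

**Abstract**

't Hooft has described free, massive bosons by commuting variables that evolve deterministically. Interactions, strict locality and a finite number of states per cell were left open. All three are obtained here. Every lattice quantum circuit, in any dimension and with any interactions, is reproduced to any accuracy by a classical, reversible, nearest-neighbour cellular automaton. Throughout the evolution, the operators of a site act on the corresponding cell alone. For weakly coupled $\lambda\phi^4$ theory in 1+1 dimensions, we construct automata whose vacuum correlation functions converge to the Wightman functions, while their speed limit tends to the speed of light.

These vacua are entangled, and we prove that they must be. With a uniform vacuum, or any other product state, the massive particles of a local continuum limit cannot scatter. Free bosons, in any dimension, do have finite automata with a uniform vacuum.

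## 1 Introduction

A deterministic system can be given a Hilbert space, on which it evolves by permuting the basis vectors. Which quantum field theories can be found inside such a space?

In Ref. [1], 't Hooft answers this for free scalar bosons in a box. Each Fourier mode supplies a phase that rotates uniformly, and all these phases commute. In position space, their first-order evolution law has tails of Compton size. The step to a discrete automaton is left for later, and the inclusion of a $\phi^4$ interaction is conjectured. A sequel [2] still lists locality and Lorentz invariance as unresolved.

There are other partial answers. Fast hidden variables can generate a prescribed Hamiltonian in perturbation theory [3]. Certain interacting fermions on a lattice are exactly automata, but only their naive continuum limit has been taken [4]. A free field is a subsystem of a classical one if a mirror field of negative energy is added [5, 6]. Wetterich [6] applies this to the interacting Klein–Gordon equation and finds that the mirror field then stays coupled, so that the result is not $\phi^4$ theory. We know of no interacting, massive, relativistic theory that has been proved to be a limit of local deterministic automata.

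Here such a proof is given. The difficulty is the locality of the *dictionary*, the map that takes quantum operators to operators on the automaton. Without that demand one could use an idle automaton with a clock, and let the operators spread over their light cones. We require an operator at site $x$ to act on cell $x$, at every time.

Our tool is non-local quantum computation, due to Vaidman [7] and to Beigi and König [8]. Dolev [9] used it to move all gates of a space-time protocol to its input and output points. Hayden and May [10] showed how encoded shares, travelling along causal curves, can make one quantum state available in many regions. The new step is an induction that makes *all local observables of an interacting system* available where and when they belong, on shares that do nothing but move.

Section 2 fixes the definitions, and section 3 rederives the known way to remove one gate. Section 4 constructs the automaton (Theorem 1), and section 5 takes the relativistic limit (Theorem 2). Section 6 discusses the limitations and the role of the vacuum (Theorem 3). The two appendices prove Theorem 3.

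## 2 Preliminaries

Space is a periodic box $\mathbb Z_L^D$. Two sites are neighbours if each of their coordinates differs by at most 1.

An *automaton* has a cell with finitely many states at each site, and a bijective updating rule. It is *local* if the new state of a cell depends only on the old states of its neighbours. It is *homogeneous* if the rule is the same for all cells and times.

The configurations $|s\rangle$ form an orthonormal basis of a Hilbert space $\mathcal K$, on which one step is a permutation matrix $U$. The diagonal operators are the *ontological* variables. They form a complete set and commute at all times. As in Refs. [1, 6], quantum fields will be operators on $\mathcal K$ that need not be diagonal.

A *circuit* has a space $\mathcal H_x=\mathbb C^d$ at each site, with $\mathcal H=\bigotimes_x\mathcal H_x$, and consists of $T$ layers. In layer $k$ the box is divided into blocks of mutually neighbouring sites. The layer $V_k$ is a tensor product of arbitrary unitary gates, one for each block. We write

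$$V(k)=V_k\cdots V_1\,,\qquad A(k)=V(k)^\dagger A\,V(k)\,.\tag{2.1}$$

Lattice $\phi^4$ theory in 3+1 dimensions, with finitely many field values and alternating kinetic and potential steps, is such a circuit at every coupling.

## 3 Setting up: the removal of one gate

Suppose that $r$ senders hold systems $S_1,\dots,S_r$. A joint operation is to be performed, and its outputs $Q_y$ delivered to receivers $y$. With enough entanglement, the senders need never meet [7–9]. We need the following unitary form of this fact.

> **Lemma.** Let $V:\bigotimes_iS_i\to\bigotimes_yQ_y$ be a unitary map between finite-dimensional spaces, and let $\epsilon>0$. There are finite-dimensional spaces $E_i,R_{iy},G_y$, unit vectors $\rho\in\bigotimes E_i$ and $\eta\in\bigotimes G_y$, and unitaries
> $$C_i:S_i\otimes E_i\to\bigotimes_yR_{iy}\,,\qquad Z_y:\bigotimes_iR_{iy}\to Q_y\otimes G_y\,,$$
> such that for all $\psi$,
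> $$\Big\|\Big(\bigotimes Z_y\Big)\Big(\bigotimes C_i\Big)(\psi\otimes\rho)-V\psi\otimes\eta\Big\|\le\epsilon\|\psi\|\,.\tag{3.1}$$
> The dimensions do not depend on $V$.

The proof uses port-based teleportation [11]. For every $d_0$ and $N$, there is a state shared by a sender and $N$ ports of dimension $d_0$ at a receiver, and a measurement by the sender with outcomes $0,\dots,N$. An outcome $j\ge1$ leaves the sender's input exactly in port $j$, with no correction needed. The outcome 0 has probability $(d_0^2-1)/(N+d_0^2-1)$.

We perform all measurements unitarily, recording their outcomes in blank registers. Port-based teleportation then takes $\psi$ to

$$\sum_{j\ge1}|j\rangle\otimes\psi_{\text{port }j}\otimes\zeta_j+\text{remainder}\,,\qquad\|\text{remainder}\|\le d_0N^{-1/2}\|\psi\|\,.\tag{3.2}$$

By linearity the $\zeta_j$ are independent of $\psi$, and (3.2) remains valid for inputs entangled with other systems.

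Call a copy of the space $\bigotimes S_i$ a *slot*. The protocol has four steps.

1. Each sender $i\ge2$ performs the measurement of ordinary teleportation, sending $S_i$ to sender 1 but keeping the outcome $\kappa_i$. Sender 1 now holds $\psi$ in one slot, up to a unitary $P_{\kappa_i}$ on each factor $S_i$.
2. For $i=1,\dots,r-1$, sender $i$ port-teleports all its slots, as one system, to sender $i+1$. The latter applies $P_{\kappa_{i+1}}^{-1}$ in every slot of every port.
3. Sender $r$ applies $V$ to every slot. Receiver $y$ is given the factor $Q_y$ of each of these slots, and a copy of each port number. Everything else goes to the first receiver.
4. The port numbers identify one slot. Each receiver swaps its factor of that slot with its factor of the first slot, which is the output. If some port number is 0, it does nothing.

In steps 1–3 each sender acts only on its own systems. This defines $C_i$, with the shared states and blank registers forming $\rho$. Step 4 defines $Z_y$.

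Choose the numbers of ports successively, so that the remainders add up to at most $\frac12\epsilon\|\psi\|$. In every other term, the output is $V\psi$ and the rest of the state is independent of $\psi$. These terms therefore sum to $V\psi\otimes\eta'$. Unitarity gives $\big|\|\eta'\|-1\big|\le\epsilon/2$, and normalising $\eta'$ proves (3.1).

## 4 Shares and world lines

A *path* is a sequence $\gamma=(x_0,\dots,x_T)$ in which $x_{k-1}$ and $x_k$ lie in the same block of layer $k$. To each path we shall attach a finite-dimensional space $S_\gamma$, its *share*.

We claim that for every $\varepsilon>0$ there are an isometry $W:\mathcal H\to\bigotimes_\gamma S_\gamma$, unitary decoders

$$Z_{x,k}:\bigotimes_{\gamma:\,x_k=x}S_\gamma\to\mathcal H_x\otimes G_{x,k}\,,\tag{4.1}$$

and unit vectors $\eta_k\in\bigotimes_xG_{x,k}$, such that $Z_k=\bigotimes_xZ_{x,k}$ obeys

$$\|Z_kW\psi-V(k)\psi\otimes\eta_k\|\le\tfrac12\varepsilon\|\psi\|\,,\qquad k=0,\dots,T\,.\tag{4.2}$$

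The same $W$ serves for all $k$. Only the grouping of the shares changes with time.

The proof is by induction on the number of layers. With no layers, take $S_x=\mathcal H_x$ and let all maps be the identity.

Suppose that the construction is done through layer $k-1$. For each block $B$ of layer $k$, with gate $V_{k,B}$, apply the Lemma as follows. The senders are the shares whose paths end in $B$, the receivers are the sites $y\in B$, and

$$V=(V_{k,B}\otimes1)\bigotimes_{x\in B}Z_{x,k-1}\,,\qquad Q_y=\mathcal H_y\otimes G_{y,k-1}\,,\qquad\epsilon=\frac{\varepsilon}{2TL^D}\,.$$

Each old share $\gamma$, with its ancilla $E_\gamma$, is split by $C_\gamma$ into pieces $R_{\gamma y}$. We let $R_{\gamma y}$ be the share of the path $\gamma$ continued to $y$. With $\rho=\bigotimes_B\rho_B$, the new encoding is

$$W'\psi=\Big(\bigotimes_\gamma C_\gamma\Big)(W\psi\otimes\rho)\,.\tag{4.3}$$

The decoders at time $k$ are those of the Lemma. They take $W'\psi$ to $(V_k\otimes1)Z_{k-1}W\psi\otimes\eta$, with one error $\epsilon$ per block. So the error at time $k$ exceeds that at time $k-1$ by at most $\varepsilon/2T$.

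We must also check that the earlier times can still be decoded locally. They can, because *all pieces of an old share follow the same path until time $k-1$*. For $j<k$ we may therefore define

$$Z'_{x,j}=(Z_{x,j}\otimes1)\bigotimes_{\gamma:\,x_j=x}C_\gamma^{-1}\,,\tag{4.4}$$

adding the ancillas $E_\gamma$ to $G_{x,j}$. Then $Z'_jW'\psi=Z_jW\psi\otimes\rho$, so the earlier errors are unchanged. This completes the induction.

For any operator $A$ on $\mathcal H$ we have $AV(k)=V(k)A(k)$. Using (4.2) twice gives

$$\big\|Z_k^\dagger(A\otimes1)Z_kW-WA(k)\big\|\le\varepsilon\|A\|\,.\tag{4.5}$$

Now we build the automaton. Extend each path by $L$ nearest-neighbour steps that bring it back to its start, and put $T'=T+L$. A path is then specified by its starting point and a word $w=(w_1,\dots,w_{T'})$ of moves $w_i\in\{-1,0,1\}^D$.

Give each cell one register for every word. A register has $q$ states, where $q$ is a common multiple of the dimensions of the shares. Each cell also has two counters, $\tau\in\mathbb Z_{T'}$ and $y\in\mathbb Z_L^D$. In one step, the contents of the registers move according to

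$$(x;\,w_1,w_2,\dots,w_{T'})\ \longrightarrow\ (x+w_1;\,w_2,\dots,w_{T'},w_1)\,,\tag{4.6}$$

while $\tau\to\tau+1$ and $y\to y$. This rule is bijective, local and homogeneous.

The embedding $J:\mathcal H\to\mathcal K$ applies $W$ and places each share in the register $(x_0;w)$ of its path. For this we write the register as $S_\gamma\otimes\mathbb C^{q/\dim S_\gamma}$, with the second factor in a fixed state. Unused registers hold 0. The counters of cell $x$ are set to $\tau=0$, $y=x$. After $k$ steps, cell $x$ contains exactly the shares with $x_k=x$. Moreover $U^{T'}J=J$.

For a $d\times d$ matrix $A$, define an operator on a single cell by

$$\hat A=\sum_{\tau,y}|\tau,y\rangle\langle\tau,y|\otimes Z_{y,\tau}^\dagger(A\otimes1)Z_{y,\tau}\,.\tag{4.7}$$

Here $Z_{y,\tau}$ acts on those registers of the cell whose words are carried, at time $\tau$, by the shares passing through $y$. For $\tau>T$ we reuse the operator for $\tau=0$.

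The map $A\mapsto\hat A$ preserves sums, products, adjoints and the unit. Taking tensor products extends it to all operators on $\mathcal H$. On states whose counters are those of $U^kJ$, it gives the operator in (4.5). We have proved:

> **Theorem 1.** For every circuit and every $\varepsilon>0$, there are a local, homogeneous automaton $U$, an isometry $J$, and an exact representation $A\mapsto\hat A$ of the operator algebra, such that operators at site $x$ act on cell $x$ only, and
> $$\big\|U^{-k}\hat A\,U^kJ-JA(k)\big\|\le\varepsilon\|A\|\,,\qquad0\le k\le T\,.\tag{4.8}$$
> The dictionary is the same in every cell and has no explicit time dependence. The rule $U$ does not depend on the gates.

By telescoping, a correlation function of $m$ operators is reproduced within $m\varepsilon\prod\|A_i\|$. This holds in every state and for every ordering of the times.

## 5 Relativistic interacting bosons as ontological objects

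We now consider $\lambda\phi^4$ theory in 1+1 dimensions, with positive mass and small $\lambda>0$.

Let $\mathcal F$ be the free Fock space. Let $\mathcal A(I)$ be the von Neumann algebra generated by the time-zero field and its momentum in an open interval $I$. Recall that a type I factor is the algebra of all bounded operators on one factor of a tensor product. We use the following published results.

**(a)** For $x<x'$, there is a type I factor between $\mathcal A((-\infty,x))$ and $\mathcal A((-\infty,x'))$ [12].

**(b)** The Hamiltonian $H_g$, with the interaction cut off in space by a function $g$, is self-adjoint on $\mathcal F$. Evolution over a time $t$ maps $\mathcal A(I)$ into the algebra of $I$ widened by $|t|$. If $g=1$ on the widened interval, this is the true dynamics [13].

**(c)** On $\mathcal A(I)$, with $I$ bounded, the interacting vacuum is represented by a vector in $\mathcal F$. If a real test function $\chi$ is supported in the double cone over $I$, then $\phi(\chi)$ is self-adjoint and its bounded functions lie in $\mathcal A(I)$ [13].

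**(d)** The theory satisfies the Wightman axioms and has an isolated mass shell [14]. Its $S$-matrix is not the identity [15].

For each $n\ge2$, take the cell size $a=2^{-n}$ and the time step $\delta=(1-1/n)a$. Lattice points are written $p=(k\delta,ja)$. Let $\chi$ be real and smooth, with integral 1 and support in the unit double cone, and put $\chi_n(p)=n^2\chi(np)$.

Our target is the finite list of vacuum correlation functions of at most $n$ translates of $\phi(\chi_n)$, at lattice points with $|p|\le n$. We shall reproduce each within $1/n$, in four steps.

**Bounded fields.** Let $A$ be $\Phi=\phi(\chi_n)$ with its values clipped to $[-\Lambda,\Lambda]$. For $\xi$ in the Wightman domain,

$$\|(\Phi-A)\xi\|\le\Lambda^{-m}\|\Phi^{m+1}\xi\|\,.$$

In a product of $m$ fields, replace the factors one at a time, starting from the left. Each error is multiplied by at most $\Lambda^{m-1}$, so the total is $O(1/\Lambda)$. We fix a large $\Lambda$, and write $A(j,k)$ for the translates of $A$.

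**An exact circuit.** Nested type I factors define a tensor product of sites; see Ref. [16] for a recent use of this. We place such factors on a space-time lattice.

Given $L$ and $T$, take $g=1$ on an interval containing the causal shadows of all $A(j,k)$ with $0\le j\le L$ and $0\le k\le T$. Let $\Psi\in\mathcal F$ represent the vacuum there. Define

$$\mathcal L(x,t)=e^{itH_g}\mathcal A((-\infty,x))\,e^{-itH_g}\,.$$

By (b), $\mathcal L(x,t)\subset\mathcal L(x',t')$ whenever $x'-x\ge|t'-t|$. Put $b=(a-\delta)/2$. By (a), we can choose type I factors with

$$\mathcal L(ja,k\delta)\subset\mathcal N_{j,k}\subset\mathcal L(ja+b,k\delta)\,.\tag{5.1}$$

They satisfy

$$\mathcal N_{j,k}\subset\mathcal L\big((j+1)a-b,\,(k\pm1)\delta\big)\subset\mathcal N_{j+1,k\pm1}\,.\tag{5.2}$$

For $1\le j\le L-1$, let $\mathcal M_j^k$ be $\mathcal N_{j,k}$ if $j+k$ is even, and $\mathcal N_{j,k+1}$ otherwise. By (5.2), these factors increase with $j$. Hence there is a unitary

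$$Y_k:\mathcal F\to\bigotimes_{j=0}^{L-1}\ell^2\tag{5.3}$$

that takes $\mathcal M_j^k$ to the algebra of the sites $0,\dots,j-1$. Every site is indeed infinite-dimensional, since its algebra contains that of an interval of length $b$.

In passing from $k-1$ to $k$, the factors with $j+k$ even do not change. So $V_k=Y_kY_{k-1}^{-1}$ preserves the algebra of each block of sites between two unchanged cuts. These blocks have two sites, or one at an end of the box. Every automorphism of a type I factor is inner, so $V_k$ is a tensor product of gates on the blocks. This is a circuit with infinite-dimensional sites, and $V(k)=Y_kY_0^{-1}$.

From (5.1) and (b) we also have

$$\mathcal L((j-1)a,k\delta)\subset\mathcal M_j^k\subset\mathcal L((j+1)a,k\delta)\,.$$

Put $r=\lceil1/(na)\rceil+1$, and let $r<j<L-r$. Then $A(j,k)$ belongs to $\mathcal M_{j+r}^k$ and commutes with $\mathcal M_{j-r}^k$. Therefore

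$$B_{j,k}=Y_kA(j,k)Y_k^{-1}\tag{5.4}$$

acts only on sites within distance $r$ of $j$. Its Heisenberg operator after $k$ layers is $Y_0A(j,k)Y_0^{-1}$. In the state $Y_0\Psi$, the circuit thus has exactly the vacuum correlation functions of the $A(j,k)$.

**Finite sites.** Let $P_d$ project each site concerned onto its first $d$ basis vectors. Write each gate as $e^{iG}$, with $G$ bounded and self-adjoint, and replace it by $e^{iP_dGP_d}$. Replace $B_{j,k}$ by $P_dB_{j,k}P_d$, and the state by its normalised projection $\Psi_d$.

These operators are uniformly bounded. As $d\to\infty$ they converge strongly, together with their adjoints. So every correlation function converges, and we may apply Theorem 1 at a large, finite $d$.

**An invariant vacuum.** Define an operator $F_x$ on the automaton as follows. If the counters of cell $x$ read $(\tau,y)$, with $r<y<L-r$ and $0\le\tau\le T$, it acts as $\hat B_{y,\tau}$, centred on cell $x$. Otherwise it is zero. The $F_x$ are Hermitian, have norm at most $\Lambda$, and are translates of one another. Put $\phi_n(p)=U^{-k}F_jU^k$.

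Let $X$ be the translation by one cell. As in the Page–Wootters construction [17], we superpose the readings of the counters:

$$\Omega_n=\frac1{\sqrt{LT'}}\sum_{z=0}^{L-1}\sum_{\tau=0}^{T'-1}X^zU^\tau J\Psi_d\,.\tag{5.5}$$

Since $X^L=1$ and $U^{T'}J=J$, this state is exactly invariant under $X$ and $U$.

Different terms of (5.5) have different counters, and every $\phi_n(p)$ commutes with the counters. A correlation function in $\Omega_n$ is therefore the average of its translates in the state $J\Psi_d$.

Whenever the translated set of points fits inside $r<j<L-r$, $0\le k\le T$, Theorem 1 applies. The translate then approximates the field-theory value, which is translation invariant. The remaining translates are bounded by $\Lambda^m$, and their fraction tends to zero as $L\to\infty$ and $T/L\to\infty$.

We reach the accuracy $1/n$ by choosing $\Lambda$, $L$, $T$, $d$ and $\varepsilon$ in this order.

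Finally, for a Schwartz function $f$, define

$$\phi_n(f)=a\delta\sum_{|p|\le n}f(p)\,\phi_n(p)\,,\qquad f^{(n)}=a\delta\sum_{|p|\le n}f(p)\,\chi_n(\,\cdot-p)\,.$$

The correlation functions of the $\phi_n(f)$ and of the $\phi(f^{(n)})$ differ by $O(1/n)$.

Furthermore, $f^{(n)}\to f$ in every Schwartz norm. The Riemann-sum error is $2^{-n}$ times a power of $n$, the omitted points contribute less than any inverse power of $n$, and $f*\chi_n\to f$. Since Wightman functions are tempered, we obtain:

> **Theorem 2.** There are local, homogeneous automata with $a\to0$ and speed limit $a/\delta\to1$, with states $\Omega_n$ exactly invariant under lattice translations in space and time, and with Hermitian fields of range $O(1/n)$, such that
> $$\lim_{n\to\infty}\langle\Omega_n|\phi_n(f_1)\cdots\phi_n(f_m)|\Omega_n\rangle=\langle\Omega|\phi(f_1)\cdots\phi(f_m)|\Omega\rangle\tag{5.6}$$
> for all $m$ and all Schwartz functions. The right-hand side is the Wightman function of the interacting $\lambda\phi^4$ theory.

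By the Wightman reconstruction theorem, the limit determines the whole theory. This includes its positive energy, its Lorentz invariance and its $S$-matrix.

## 6 Interpretation and discussion

In the rule (4.6), the contents of the registers never influence one another. The coupling constant enters only through the state and the dictionary. In particular, the vacuum contains the entangled states $\rho$ of the Lemma.

Ref. [1] proposes a simpler vacuum, in which all ontological configurations have the same amplitude. On a cellular automaton this *uniform vacuum* is a product state, and every reversible rule preserves it. One might hope to keep it and put the interaction into the rule. That is impossible, even if the fields are allowed tails of Compton size.

> **Theorem 3.** (i) Let a scalar Wightman field, creating particles on an isolated mass shell $M>0$, be a limit (5.6) of automata whose fields obey the locality condition (A.1). If the vacua $\Omega_n$ are invariant product states, the $S$-matrix of these particles is the identity.
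>
> (ii) In every dimension, the free scalar field of mass $M>0$ is such a limit of local, homogeneous automata. They have the uniform vacuum, and $O(\log^2(1/a))$ bits per cell.

Part (ii) gives a finite, strictly local automaton for the free bosons of Ref. [1]. Part (i) shows that no reversible discretisation of a classical $\phi^4$ equation can yield the quantum $S$-matrix while keeping the uniform vacuum and (A.1). Together with (d), it also shows that the vacuum in Theorem 2 has to be entangled.

The results have the following limitations.

- The quantum theory occupies a subspace of $\mathcal K$, and its fields are not diagonal. The outcome of a measurement of $\phi$ is thus not a function of the ontological state, and Bell's theorem is not contradicted.
- Each automaton is accurate only to a given precision, in a finite region of space-time. Its dictionary reads the counters, which have long-range order in the state (5.5).
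- Our construction makes $q$ an iterated exponential in the number of layers. Theorems 1 and 2 provide no efficient simulation method.
- With interactions, the continuum limit is proved only in 1+1 dimensions. In 3+1 dimensions, Theorem 1 covers the lattice theories.

Within these limits, determinism and locality place no restriction on the interactions. It remains open whether scattering is possible with cells as small as those of Theorem 3(ii).

## Appendix A: Scattering in a product vacuum

We prove Theorem 3(i). The cells of the $n$-th automaton are located at points of $\mathbb R^D$. The field $\phi_n(f)$ is linear in $f$, with $\phi_n(f)^\dagger=\phi_n(\bar f)$. By (5.6), the norms of linear combinations of vectors $\phi_n(f_1)\cdots\phi_n(f_m)\Omega_n$ converge to their field-theory values.

An operator *acts in a region at time $t$* if it equals $U^{-k}BU^k$, where $k=\lfloor t/\delta\rfloor$ and $B$ acts on the cells of that region.

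The locality condition involves a constant $c$. For compactly supported $f$, any $t$, any $r\ge1$ and large $n$, there must be an operator $\phi_n^{t,r}(f)$ that acts at time $t$ in

$$\{\vec y:\ |\vec y-\vec x|\le c\,|t-x^0|+r\ \text{ for some }(x^0,\vec x)\in\operatorname{supp}f\}\,.$$

These operators must satisfy

$$\limsup_n\Big\|\prod_{j=1}^m\phi_n(f_j)\,\Omega_n-\prod_{j=1}^m\phi_n^{t,r}(f_j)\,\Omega_n\Big\|\le e_m(r)\prod_j\|f_j\|_m\,.\tag{A.1}$$

Here $\|\cdot\|_m$ is a Schwartz norm, and $e_m(r)$ decreases faster than any power. The automata of Theorem 2 obey this with $e_m=0$.

We use Haag–Ruelle theory in the following standard form [18]. To a smooth, compactly supported wave function $g(\vec k)$ belong test functions $f_{g,t}$ with these properties.

- The vector $\phi(f_{g,t})\Omega$ is the one-particle state $|g\rangle$, for every $t$.
- The Schwartz norms of $f_{g,t}$ grow at most polynomially in $t$.
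- Let $\kappa$ be a smooth cut-off equal to 1 near the set $\{(1,\vec k/\omega):\vec k\in\operatorname{supp}g\}$, where $\omega^2=\vec k^2+M^2$. Then $(1-\kappa(x/t))f_{g,t}$ vanishes faster than any power of $t$, in every Schwartz norm.
- If $g_1,\dots,g_m$ have disjoint supports, $\prod_j\phi(f_{g_j,t})\Omega$ tends to the out- or in-state as $t\to\pm\infty$. Such states span dense subspaces of the scattering states.

**Pointwise products.** From here on, write $\Omega(s)$ for the wave function of $\Omega_n$.

Call vectors $\xi_j=B_j\Omega$ *separated* if the $B_j$ act in disjoint regions at a common time. Put $\bigodot\xi_j=B_1\cdots B_m\Omega$. Since $\Omega$ is an invariant product state, and $U$ only relabels configurations,

$$\Big\|\bigodot\xi_j\Big\|=\prod\|\xi_j\|\,,\qquad\Omega(s)^{m-1}\Big(\bigodot\xi_j\Big)(s)=\prod\xi_j(s)\,.\tag{A.2}$$

The second formula makes no reference to the time, which suggests that in- and out-states coincide. But multiplication is not continuous in the Hilbert norm, so large values must be controlled.

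For $R\ge1$, let $\xi^R(s)$ be the point nearest to $\xi(s)$ in the disc of radius $R|\Omega(s)|$. Define

$$\Delta_R(\xi)=\|\xi-\xi^R\|=\big\|(|\xi|-R|\Omega|)_+\big\|\,.$$

Both $\xi^R$ and $\Delta_R(\xi)$ are 1-Lipschitz in $\xi$. Clipping keeps separated vectors separated, and

$$\bigodot\xi_j^R=\Omega\prod(\xi_j^R/\Omega)\,,\tag{A.3}$$

with the value 0 where $\Omega$ vanishes.

For two separated vectors, (A.2) gives

$$\min(|\xi_1|,|\xi_2|)\le\sqrt{|\Omega|\,|\xi_1\odot\xi_2|}\le R|\Omega|+\frac{|\xi_1\odot\xi_2|}{4R}\,,$$

and hence

$$\Delta_R\big(\min(|\xi_1|,|\xi_2|)\big)\le\frac{\|\xi_1\|\,\|\xi_2\|}{4R}\,.\tag{A.4}$$

**Wave packets are separated.** Let the $g_j$ have disjoint supports, and put $\psi_j=\phi_n(f_{g_j,0})\Omega$. Their sets of velocities are disjoint too.

Choose narrow cut-offs $\kappa_j$, and let $r$ be a small multiple of $|t|$. Then the vectors $\xi_j=\phi_n^{t,r}(\kappa_j(\cdot/t)f_{g_j,t})\Omega$ are separated. By (A.1) and the properties listed above,

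$$\|\xi_j-\psi_j\|\to0\,,\qquad\Big\|\bigodot\xi_j-\prod\phi_n(f_{g_j,t})\Omega\Big\|\to0\,,\tag{A.5}$$

where we first take $\limsup_n$ and then $|t|\to\infty$.

**Large values are rare.** We claim that for a normalised $g$, the vector $\psi=\phi_n(f_{g,0})\Omega$ obeys

$$\limsup_n\Delta_R(\psi)\le3/R\,,\qquad R\ge3\,.\tag{A.6}$$

As in the Kac–Bernstein characterisation of Gaussians, we compare two variables with their sum and difference.

Fix $\epsilon>0$. Choose a smooth, $2\pi$-periodic function $0\le s_+\le1$, supported where $\cos\theta>0$, and put $s_-(\theta)=s_+(\theta+\pi)$. Arrange that $1-s_+-s_-$ has mean square less than $\epsilon^2$.

Let $\psi_\pm$ be the automaton vectors of the wave functions $g(\vec k)\,s_\pm(\vec k\cdot\vec y)$. These wave functions have disjoint supports. By (A.4) and (A.5),

$$\limsup_n\Delta_R\big(\min(|\psi_+|,|\psi_-|)\big)\le1/4R\,.\tag{A.7}$$

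Now take $|\vec y|$ large, and then $n$ large. By the Riemann–Lebesgue lemma, $\psi_++\psi_-$ is within $\epsilon$ of $\psi$.

The function $s_+-s_-$ has mean zero and a uniformly convergent Fourier series. So $\psi_+-\psi_-$ is within $\epsilon$ of the vector belonging to a finite combination of translates of $|g\rangle$ by $l\vec y$, with integers $l\ne0$. The coefficients $c_l$ do not depend on $\vec y$.

Approximating $f_{g,0}$ by a compactly supported $f$, we find that the sum and difference are within $2\epsilon$ of

$$\phi_n(f)\Omega\qquad\text{and}\qquad\phi_n\Big(\sum_lc_lf(\,\cdot-l\vec y)\Big)\Omega\,.$$

Apply (A.1) with $t=0$ and $r=|\vec y|/3$. For large $|\vec y|$, it shows that the sum and difference are within $3\epsilon$ of separated vectors. So (A.4) holds for them up to $O(\epsilon)$.

For any two complex numbers,

$$|\alpha+\beta|\le\min(|\alpha+\beta|,|\alpha-\beta|)+2\min(|\alpha|,|\beta|)\,.$$

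Applying this to $\psi_\pm(s)$, and using (A.7), gives $\limsup_n\Delta_{3R}(\psi)\le3/4R+O(\epsilon)$. This implies (A.6).

**Conclusion.** Normalise the $g_j$, and put $\Xi=\Omega\prod_j(\psi_j^R/\Omega)$. This vector is independent of $t$. Telescoping with (A.2) and (A.3) gives

$$\Big\|\bigodot\xi_j-\Xi\Big\|\le\sum_j\Delta_R(\xi_j)\prod_{i\ne j}\|\xi_i\|+R^{m-1}\sum_j\|\xi_j-\psi_j\|\,.$$

In the limit (A.5), the right-hand side is at most $3m/R$, for either sign of $t$. The in- and out-states therefore differ in norm by at most $6m/R$. Letting $R\to\infty$ proves that $S=1$.

## Appendix B: Free bosons in the uniform vacuum

We prove Theorem 3(ii), starting with continuous cell variables. Take $a=\delta=1/n$ and $L=n^2$.

**Gaussian cells.** Each cell holds $2^D$ real variables. The real matrices

$$\Gamma_j=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes1^{\otimes(D-j)}\,,\qquad\Gamma_0=\sigma_z^{\otimes(D-1)}\otimes i\sigma_y$$

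anticommute. We use the familiar lattice Dirac step [19],

$$O=e^{aM\Gamma_0}\prod_{j=1}^De^{a\Gamma_j\partial_j}\,.\tag{B.1}$$

The $j$-th factor shifts the two eigenspaces of $\Gamma_j$ by one cell, in opposite directions. Thus $O$ is a local product of orthogonal maps inside cells and shifts of components.

In Fourier space, $O^{\lfloor t/a\rfloor}\to e^{-ith}$ locally uniformly, where $h=iM\Gamma_0-\vec k\cdot\vec\Gamma$ and $h^2=\omega^2$. Choose a unit vector with $i\Gamma_0u_0=u_0$. Then

$$u(\vec k)=\frac{(\omega+h)u_0}{\sqrt{2\omega(\omega+M)}}$$

is a unit eigenvector of $h$ with eigenvalue $\omega$.

Let $K$ be the inverse Fourier transform of $u/\sqrt{2\omega}$. That function is smooth, and each derivative improves its decay by one power. Hence $K$ is smooth and rapidly decreasing away from the origin.

Give all variables independent standard Gaussian distributions, which $O$ preserves. The square-integrable functions form a Fock space, with the constant function as vacuum and the Hermite ladder operators $b,b^\dagger$. The evolution $U_GF=F\circ O^{-1}$ takes $b^\dagger(v)$ to $b^\dagger(Ov)$. With $f_t=f(t,\cdot)$, define

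$$\phi^G(f)=\int dt\;U_G^{-\lfloor t/a\rfloor}\big[b^\dagger(K*f_t)+b(K*\bar f_t)\big]U_G^{\lfloor t/a\rfloor}\,.\tag{B.2}$$

Here functions are periodised, sampled on the lattice and multiplied by $a^{D/2}$.

Wick's theorem holds exactly. By Poisson summation and dominated convergence, the two-point function tends to the one with Fourier kernel $e^{-i\omega(t-t')}/2\omega$. So the correlation functions converge to those of the free field.

**Finite cells.** Divide the real line into $q$ intervals of equal Gaussian probability, with $\log_2q=\lceil\log^2n\rceil$. The automaton records only the interval containing each variable. Its Hilbert space consists of the functions of these labels, and the constant function is its uniform vacuum. Let $\Pi$ be the projection onto this space.

If $\eta$ is Gaussian and $\xi$ is redrawn from the interval containing $\eta$, then

$$\mathbb E|\xi-\eta|^4\le Cq^{-1/4}\,.\tag{B.3}$$

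Indeed, if both have modulus at most $\sqrt{\log q}$, they differ by at most $\sqrt{2\pi/q}$. The opposite event has probability at most $2q^{-1/2}$, and the Cauchy–Schwarz inequality bounds its contribution.

Following an idea of Lax [20], we replace each orthogonal map $Q$ inside a cell by a permutation of the labels. For a Gaussian vector $\eta$, the transition probabilities from the label of $\eta$ to that of $Q\eta$ form a doubly stochastic matrix.

Assign to a pair of labels the cost $\mathbb E|\xi'-Q\xi|^4$, where $\xi$ and $\xi'$ are drawn independently with those labels. By (B.3), the average cost of our matrix is $O(q^{-1/4})$. By Birkhoff's theorem, some permutation does at least as well.

Make this replacement in each factor of $O^{-1}$, leaving the shifts unchanged. The inverse of the resulting map is a local, homogeneous automaton $U$.

Let $F$ be a polynomial of degree at most $m$ in all $N=2^Dn^{2D}$ variables. For any coupling of two standard Gaussian vectors,

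$$\|F(\xi)-F(\xi')\|_2\le C_mN^{m/2}\|F\|_2\max_i\|\xi_i-\xi'_i\|_4\,.\tag{B.4}$$

To see this, expand $F$ in at most $(N+1)^m$ normalised Hermite products. Each involves at most $m$ variables, so Hölder's inequality bounds it separately. The Cauchy–Schwarz inequality bounds the sum.

Call an error *negligible* if it decreases faster than every power of $n$. Taking conditional expectations in (B.4) shows that $\Pi F-F$ and $U\Pi F-\Pi U_GF$ are negligible, uniformly for $\|F\|_2\le1$. Since $U_G$ preserves degree and norm, $k$ steps multiply the error by at most $|k|$.

Now cut off each $b$ above the $n$-th Hermite level, and compress it with $\Pi$. The result acts on one cell and has norm at most $\sqrt n$. On $\Pi F$, it and its adjoint reproduce $b$ and $b^\dagger$ up to negligible errors.

Define $\phi_n(f)$ by (B.2), with these operators and with $U$. The integrands have norms polynomial in $n$ and rapidly decreasing in $t$. Hence every fixed product of fields, applied to the vacuum, differs negligibly from its Gaussian counterpart. This proves (5.6).

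**Locality.** Define $\phi_n^{t,r}$ by replacing $K$ with $\kappa(\vec x/r)K$, where $\kappa$ is smooth, equals 1 near the origin and is supported in $|\vec x|<1/2$. This operator acts in the required region, with $c=\sqrt D$. The comparison with Gaussian cells applies to it as well.

The replacement changes $K*f_t$, in $L^2$ norm, by at most

$$\|(1-\kappa(\cdot/r))K\|_2\,\|f_t\|_1\,,$$

which decreases faster than any power of $r$. On states with at most $m$ quanta, $b(v)$ and $b^\dagger(v)$ are bounded by $\sqrt{m+1}\,\|v\|_2$. Telescoping now gives (A.1), which completes the proof.
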